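# Breathers with Too Many Frequencies: Nonpersistence of Quasiperiodic States in the Discrete Nonlinear Schrödinger and Sine-Gordon Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic discrete nonlinear Schrödinger equation has exact localized solutions with two frequencies, and the discrete sine-Gordon equation has such solutions with one. States with more frequencies are expected to be only metastable. We prove this for the two equations themselves, in the strongly discrete regime, on a uniform or a kink background. For almost every frequency vector, and for all small couplings outside a possible sequence tending to zero, no exponentially localized solution follows the corresponding torus of the uncoupled chain forever. The nonlinearity is not perturbed, and no Fermi golden rule condition is assumed. The proof expresses the radiation through a holomorphic function of frequency and coupling, and shows by continuation to complex frequencies that this function does not vanish identically.

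## I. Introduction

Chains of nonlinear oscillators model dislocations, Josephson arrays and coupled optical waveguides. A basic question about such a chain is which localized motions can last forever. We study it for

*the discrete nonlinear Schrödinger equation* (DNLS)
$$i\dot u_n+C(u_{n+1}+u_{n-1})+|u_n|^2u_n=0,\tag{1}$$

and *the discrete sine-Gordon equation* (DSG)
$$\ddot u_n=C(u_{n+1}+u_{n-1}-2u_n)-\sin u_n.\tag{2}$$

Here $n\in\mathbb Z$ and $C>0$ is the coupling. The phonon band (PB) is $[-2C,2C]$ for DNLS and $\pm[1,\sqrt{1+4C}]$ for DSG.

MacKay and Aubry [2] obtained time-periodic breathers by continuation from $C=0$. The phase invariance of DNLS allows a second frequency, as shown by Johansson and Aubry [3] and Bambusi and Vella [4]; see [5] for DNLS with a potential. Kevrekidis and Weinstein [1] found two-frequency solutions near twisted localized modes. They argued that these are special, and that their natural generalizations, as well as quasiperiodic oscillations on a kink, are only metastable because some combination of the frequencies falls in PB. For general lattices this argument goes back to Flach [6]; see also [7].

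Locating a combination frequency in PB does not prove nonexistence, since its radiation amplitude may vanish. All such amplitudes do vanish for the multifrequency bound states of the Ablowitz–Ladik chain [8]. The nonpersistence theorems of Sigal [9] and of Soffer and Weinstein [10] for wave equations accordingly use a golden rule condition or a generic perturbation. The KAM constructions of quasiperiodic breathers in [11,12] concern lattices without propagating phonons. For (1) and (2) there is a further difficulty: at typical fixed frequencies, the order of the first combination in PB tends to infinity as $C\to0$. No calculation at a fixed order decides whether it radiates.

In this paper we prove nonpersistence for (1) and (2), with any number of frequencies beyond those allowed by [2–4]. We know of no earlier proof for either equation.

Our Newton scheme adapts the use of translation invariance in [13,14], which de la Llave [15] extended to nonlocal interactions. Complex frequencies in KAM theory go back to Arnold and Herman; see [16]. The use of a dense family of nonzero perturbation coefficients follows Poincaré's nonintegrability argument.

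## II. Multifrequency states: persistent and metastable

Which states of the uncoupled chain survive the coupling? We excite the sites $1,\dots,N$, called the core, on a background $u^*$. The remaining sites form two tails.

- For DNLS, $u^*=0$. In the core, $u_n=\sqrt{I_n}e^{i\varphi_n}$, with on-site energy $h(I)=I^2/2$. The frequencies $\omega_n=h'(I_n)$ range over $\mathcal O=(0,\infty)^N$.
- For DSG, $u_n^*\in2\pi\mathbb Z$ is constant on each tail. This includes the vacuum and kinks. In the core, $u_n=u_n^*+q(I_n,\varphi_n)$ in the action-angle variables of the librating pendulum. Its energy satisfies $h''<0$, and $\mathcal O=(0,1)^N$.

Let $I(\omega)$ be the actions with frequencies $\omega$. Call a solution *coherent* on a time interval containing $0$ if, throughout that interval,
$$\begin{aligned}&|I_n(t)-I_n(\omega)|\le\delta,\qquad|\varphi_n(t)-\varphi_n(0)-\omega_nt|\le\delta/C&&\text{in the core},\\&|u_n(t)-u_n^*|\le\delta\sqrt C\,e^{-\kappa|n|}&&\text{in the tails}.\end{aligned}\tag{3}$$
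We always take $\delta$ smaller than the distance of the $I_n(\omega)$ from the ends of their range.

**Theorem.** *Let $N\ge3$ for DNLS and $N\ge2$ for DSG. For almost every $\omega\in\mathcal O$ and every $\kappa>0$, there are $\delta,C_*>0$ and a set $\mathcal C$, finite or a sequence tending to zero, with the following property. For each $C\in(0,C_*]\setminus\mathcal C$ there is $t_*<\infty$ such that no solution is coherent on $[0,t_*]$.*

In particular, at these couplings the uncoupled torus has no exponentially localized quasiperiodic continuation satisfying (3). Condition (3) does not require quasiperiodicity, and it allows large phase excursions. The bounds on $N$ are sharp: for smaller $N$ and nonresonant $\omega$, the breathers of [2–4] exist for all small $C$.

The proof has three parts. In Section III we replace the chain by a nonlocal equation for the core, which every solution coherent on $\mathbb R$ satisfies. In Section IV we show that this equation has exactly one nearby torus of the given frequency. In Sections V and VI we show that this torus fails to solve the chain, except on the zero set of a nontrivial holomorphic function.

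## III. Elimination of the tails

Fix a Diophantine $\Omega\in\mathcal O$, with $1/\Omega_n\notin\mathbb Z$ for DSG. We may assume $\kappa\le1$. Constants in $\lesssim$ depend only on $\Omega$, $\kappa$ and $u^*$, and $|C|$ is always small.

### A. Normal form

If $H$ is the Hamiltonian of the chain, put
$$\begin{aligned}H_\mu&=H-\mu\sum|u_n|^2,&\omega(\mu)&=\Omega+\mu(1,\dots,1)&&\text{(DNLS)},\\H_\mu&=H/\beta,&\omega(\mu)&=\beta\Omega,\quad\beta=\sqrt{1+\mu}&&\text{(DSG)}.\end{aligned}$$
A rotating frame, or a rescaling of time, turns frequency $\omega(\mu)$ for $H$ into frequency $\Omega$ for $H_\mu$. We allow $C$, $\mu$ and all variables to be complex, with $|\mu|<\mu_*$ for a small fixed $\mu_*$. In DNLS, $\bar u$ becomes an independent variable $v$.

Write $x=(\varphi,I)$ and $\mathcal J(\varphi,I)=(-I,\varphi)$. Let $z_j=(q_j,p_j)$ be the canonical variables at distance $j\ge1$ from the core, with the label of the tail suppressed. For DNLS, $u=(p+iq)/\sqrt2$. For DSG, $q=u-u^*$. Then
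$$H_\mu=h_\mu(I)+Cf_0(x)+C\ell(x)\cdot z_1+H_2(z)+H_4(z).$$
Here $H_2$ is quadratic and includes the coupling within the tails, and $H_4$ is a sum of on-site terms $O(|z_j|^4)$. Put $I^\mu=I(\omega(\mu))$. Then $\nabla h_\mu(I^\mu)=\Omega$, and $A=h_\mu''(I^\mu)$ is invertible.

Choose $\Xi$, linear in $z_1$, with $\{h_\mu+H_2|_{C=0},\Xi\}=-\ell\cdot z_1$. The divisors are $\pm I_n$ for DNLS and $(rh'(I_n)\pm1)/\beta$, $r\in\mathbb Z$, for DSG, where $n=1,N$. They stay away from zero on a neighborhood of a fixed convex domain
$$\mathcal D=\{|\operatorname{Im}\varphi|<\sigma,\ |I-I^0|<\sigma\}.$$
We take $\mu_*$ so small that $|I^\mu-I^0|<\sigma/4$.

The time-$C$ flow $\Phi$ of $\Xi$ changes only $x$ and $z_1$, by $O(C)$. Taylor's formula gives
$$H_\mu\circ\Phi=h_\mu+Cf(x)+H_2+H_4+H_{\rm rem},\qquad H_{\rm rem}=O(|C|^2|z|+|C||z|^3),$$
where $f$ is bounded and $H_{\rm rem}$ involves only $x,z_1,z_2$. Set $z=Cw$ and $W=C^{-3}(H_4+H_{\rm rem})$. The equations become
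$$\mathcal J\dot x=\nabla h_\mu+C\nabla f+C^3\nabla_xW,\qquad Lw=\nabla_wW,\tag{4}$$
where $L=C^{-1}(\mathcal J\partial_t-H_2'')$ is formally symmetric.

Let $\ell^2_a$ have the norm $\|w\|_a^2=\sum_je^{2a(j-2)_+}|w_j|^2$. For $\|w\|_a\le|C|^{-1/2}$,
$$\|\nabla_wW\|_{3a}\lesssim1+|C|\|w\|_a^3,\qquad\|W_{ww}\|_{a\to3a}\lesssim|C|(1+\|w\|_a^2).\tag{5}$$
On bounded sets, each derivative of $W$ and of $\nabla_wW:\mathcal D\times\ell^2_a\to\ell^2_{3a}$ is bounded. All these bounds are uniform in $a>0$.

### B. A left inverse that creates no radiation

Let $(Jw)_j=w_{j+1}+w_{j-1}$, with $w_0=0$. At time frequency $\lambda$, put
$$E(\lambda)=\frac{\lambda+\mu}C\quad\text{(DNLS)},\qquad E(\lambda)=2+\frac{1-(1+\mu)\lambda^2}C\quad\text{(DSG)}.$$
The equation $Lw=\mathcal N$ reduces to scalar equations. For DNLS it is $(E-J)u=\mathcal N^\circ$, where $\mathcal N^\circ=\partial_vW$ in (4), together with the same equation for $v$ at $-\lambda$. For DSG it is
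$$(E-J)q=\mathcal N^\circ:=-\beta\mathcal N^q+i\lambda\beta^2\mathcal N^p,\qquad p=i\lambda\beta q-\beta C\mathcal N^p.$$

Write $E=\rho+\rho^{-1}$ with $|\rho|=e^{-\gamma(E)}\le1$. The level sets of $\gamma$ are ellipses with semiaxes $2\cosh\gamma$ and $2\sinh\gamma$. The functions
$$P_l=\frac{\rho^{-l}-\rho^l}{\rho^{-1}-\rho}$$
are polynomials in $E$, and $|P_l|\le le^{(l-1)\gamma}$. On finitely supported sequences, $E-J$ has the two left inverses
$$R_{jl}=P_{\min(j,l)}\,\rho^{\max(j,l)},\qquad V_{jl}=-P_{l-j}\mathbf 1_{l>j}.$$
The first is the resolvent. The second solves the recurrence inward from infinity. For a cutoff $\chi(\lambda)$, let $g=(1-\chi)R+\chi V$. Direct calculation gives
$$(R-V)_{jl}=\rho^jP_l,\qquad((E-J)g)_{jl}=\delta_{jl}-\chi\,\delta_{j1}P_l.\tag{6}$$

Let $G$ be the operator obtained by using $g$ in the scalar equations, and put $\Pi=LG-1$. By (6), the components of $\Pi\mathcal N$ are nonzero multiples of the sums $\chi\sum_lP_l\mathcal N_l^\circ$, placed at $j=1$. We use two choices.

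**(a) Near real parameters.** Fix real $\mu_0$ with $|\mu_0|\le\mu_*/4$, and a small $C_0>0$. Let $E_0$ be $E$ at this point. Take $\chi=\chi_0(E_0(\lambda))$, where the fixed smooth function $\chi_0$ equals $1$ where $\gamma\le3\kappa/4$ and $0$ where $\gamma\ge5\kappa/6$. In the polydisc
$$\mathcal U=\{|\mu-\mu_0|<\varepsilon C_0,\ |C-C_0|<\varepsilon C_0\}$$
we have $|E-E_0|\lesssim\varepsilon(1+|E_0|)$. Fix $\varepsilon\le\kappa$, independent of $(\mu_0,C_0)$, so that $\gamma(E)\ge2\kappa/3$ on $\operatorname{supp}(1-\chi)$ and $\gamma(E)\le0.9\kappa$ on $\operatorname{supp}\chi$. Take $a=\kappa/2$.

**(b) Away from the band.** Take $\chi=0$, so that $\Pi=0$. Put $\gamma_*=\frac12\gamma(i\varepsilon/4)$. Allow all parameters with
$$\gamma_{\min}:=\min_{\lambda\in\mathbb R}\gamma(E(\lambda))>\gamma_*,$$
and any $a\in[\gamma_*/2,\,3\gamma_{\min}/4]$.

**Lemma 1.** *In both cases $G$ and $\Pi$ are convolutions in time, holomorphic in $(\mu,C)$, with*
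$$\int(1+|Cs|)^2\big(\|G(s)\|_{3a\to a}+\|\Pi(s)\|_{3a\to a}\big)\,ds\lesssim1.$$
*In case (a), if $\sup_t|w_j(t)|=O(e^{-\kappa j})$ and $Lw$ is bounded in $\ell^2_{3a}$, then $w=GLw$.*

*Proof.* For a scalar symbol $m$, Cauchy–Schwarz and Plancherel give
$$\int(1+|Cs|)^2|\check m(s)|\,ds\lesssim|C|^{-1/2}\sum_{i\le3}\|(C\partial_\lambda)^im\|_{L^2}.$$
We have $|(C\partial_\lambda)^iE|\lesssim1+|E|$, $|(C\partial_\lambda)^i\chi|\lesssim1$, and $\int(1+|E|)^{-2}d\lambda\lesssim|C|$. For DSG the last bound also holds with an extra factor $\lambda^2$.

On discs $|E'-E|\le c(1+|E|)$, with $c$ small and fixed, $\gamma$ varies by at most $a/100$. Apply Cauchy's estimate on these discs to $P_l$ and to
$$R_{jl}=\sum_{0\le i<\min(j,l)}\rho^{|j-l|+1+2i}.$$
The weighted kernel norms of $(1-\chi)R_{jl}$ and $\chi P_l$ are then $\lesssim e^{-5a|j-l|/4}$ and $\lesssim e^{0.95\kappa l}$, respectively. For DSG the same holds after multiplication by $\lambda$. The resulting bounds on the entries of $g$ and $\Pi$ are summable over $j,l$ against $e^{a(j-2)_+-3a(l-2)_+}$.

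The one remaining block, in DSG, is
$$-\lambda^2\beta^3g-\beta C=-\beta(1+2C)g+\beta C(Eg-1).$$
It is controlled by (6), because $\|CJ\|_{a\to a}\le2|C|e^a\lesssim1$. Holomorphy follows from that of the symbols.

For the last assertion, truncate $w$ to $j\le m$, where $GL=1$ holds. The truncation creates sources of size $O(e^{-\kappa m})$ at $m$ and $m+1$. Their contribution at a fixed site is $O(e^{-0.05\kappa m})$, which tends to zero. ∎

### C. The reduced equation

Let $x(t)$, $t\in\mathbb R$, be a continuous path in $\mathcal D$. By (5) and Lemma 1, the equation
$$w=G\nabla_wW(x,w)\tag{7}$$
is a contraction problem on the ball $\sup_t\|w\|_a\le c|C|^{-1/2}$, for a small fixed $c$. Its solution $w[x]$ has norm $\lesssim1$. In case (b) it is independent of $a$, by uniqueness. It satisfies
$$Lw=\nabla_wW+r[x],\qquad r[x]:=\Pi\nabla_wW.$$
We call $r$ the *defect*. Define
$$F[x]=\nabla f+C^2\big(\nabla_xW-w'[x]^Tr[x]\big),\qquad w'[x]=(1-GW_{ww})^{-1}GW_{wx}.$$
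Transposes refer to the bilinear pairing, including integration in time. The *reduced equation* is
$$\mathcal J\dot x=\nabla h_\mu+CF[x].\tag{8}$$
When $r=0$, equations (7) and (8) give a solution of (4). The term containing $r$ keeps (8) variational when $r\ne0$.

For a torus $K(\theta)=(\theta+\tilde\varphi(\theta),I(\theta))$, $\theta\in\mathbb T^N$, let $F[K](\theta)$ be the value at $t=0$ along the path $K(\theta+\Omega t)$. Define $w[K]$ and $r[K]$ in the same way. Write $\langle\cdot\rangle$ for the mean over $\mathbb T^N$.

**Lemma 2.** *The map $F$ is bounded and holomorphic, and commutes with time translations. There is a measure $\nu$, independent of $x$, with $\int(1+s^2)\,\nu(ds)\lesssim1$, which dominates the kernel of $F'[x]$ and satisfies*
$$\big|F[x+\xi]-F[x]-F'[x]\xi\big|(t)\le\int|\xi(t+s)|^2\,\nu(ds)\tag{9}$$
*for paths $x$, $x+\xi$ in $\mathcal D$. On tori, $F$ is the gradient of a functional invariant under translations of $\theta$. This remains true with $\Omega$ replaced by any real vector.*

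*Proof.* The first two derivatives of $\nabla_xW-w'^Tr$ are finite sums of compositions of the following: bounded pointwise derivatives of $W$, the convolutions $G$, $G^T$, $\Pi$, and the inverse $(1-GW_{ww})^{-1}$ and its transpose. Transposes act on the dual weighted spaces. The inverse has a Neumann series with ratio $O(C)$.

The weight $(1+|Cs|)^2$ is submultiplicative. Hence all these terms are dominated by convolutions of measures that have bounded integral against this weight. For bilinear terms, use $2|\xi(s)||\xi(s')|\le|\xi(s)|^2+|\xi(s')|^2$. The prefactor $C^2$ converts this into the stated second moment bound.

The functional is $\langle f+C^2(W-\frac12w\cdot Lw)\rangle$, with $w=w[K]$. Since $L$ is symmetric, its variation through $w$ is $-C^2\langle r\cdot\delta w\rangle$. Its gradient is therefore $F$. ∎

## IV. Infinitely long-lived solutions of the reduced equation

Does the reduced equation retain the torus? It does, in both cases (a) and (b). Put $D=\Omega\cdot\partial_\theta$ and
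$$\mathcal E[K]=\mathcal JDK-\nabla h_\mu(K)-CF[K].$$

We use operators of the form $(B\xi)(\theta)=\int B(ds,\theta)\,\xi(\theta+\Omega s)$, with kernels holomorphic in $\theta$. Say that $B$ *has $m$ moments* if its kernel is dominated, uniformly in $\theta$, by a measure whose moments up to order $m$ are $\lesssim1$. If $m\ge1$, then
$$B=B^r+B^\flat D=B^c+DB^\sharp,\tag{10}$$
where $B^\flat$ and $B^\sharp$ have $m-1$ moments, and
$$B^r=\int B(ds,\theta),\qquad B^c=\int B(ds,\theta-\Omega s).$$
To see this, integrate the $\tau$-derivatives of $\xi(\theta+\Omega\tau)$ and of $B(ds,\theta+\Omega(\tau-s))\,\xi(\theta+\Omega\tau)$ from $0$ to $s$. The matrix $B^c$ is characterized by $\langle B\xi\rangle=\langle B^c\xi\rangle$ for all $\xi$.

**Lemma 3.** *The equation $\mathcal E[K]=0$ has a solution $K=(\theta,I^\mu)+O(C)$, holomorphic in $|\operatorname{Im}\theta|<\sigma/4$ and in $(\mu,C)$.*

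*Proof.* Let $K=(\varphi,I)$ be $C^1$-close to $(\theta,I^\mu)$ on a strip. Introduce the frame
$$T=\partial K,\qquad Q=\begin{pmatrix}0\\(\partial\varphi)^{-T}\end{pmatrix},\qquad Q^T\mathcal JT=1.$$
Translation invariance gives $\langle T^T\mathcal E\rangle=0$ and, with $S=(F'T)^\flat$,
$$\mathcal E'(T\xi)=(\partial\mathcal E)\xi+(\mathcal JT-CS)D\xi.$$
Set
$$B=1-CQ^TS,\qquad B_1=-(T^TS)^\sharp,\qquad\Gamma=T^T\mathcal JT-C(T^TS)^c.$$
Since $\mathcal E'$ is symmetric, we obtain the operator identities
$$\begin{aligned}Q^T\mathcal E'T&=Q^T\partial\mathcal E+BD,\\T^T\mathcal E'Q&=(\partial\mathcal E)^TQ-DB^T,\\T^T\mathcal E'T&=T^T\partial\mathcal E+\Gamma D+CDB_1D,\\Q^T\mathcal E'Q&=-Q^T(h_\mu''+CF')Q=:-A_1.\end{aligned}\tag{11}$$
Here $B=1+O(C)$, $B_1$ is bounded, and $A_1$ is close to $A$.

We claim that $\Gamma$ is controlled by $\mathcal E$. Averaging the third identity and using symmetry gives
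$$D\Gamma=T^T\partial\mathcal E-(\partial\mathcal E)^TT.$$
Integration by parts gives $\langle T^T\mathcal JT\rangle=0$. The identity $\langle T^TF[K]\rangle=0$ holds for every frequency vector. Differentiating it in the frequency, as (9) permits, gives $\langle T^TS1\rangle=0$. Thus $\langle\Gamma\rangle=0$, and $\Gamma$ is obtained by inverting $D$.

Now drop from (11) the terms containing $\partial\mathcal E$ or $\Gamma$. With $y=D\xi$, the Newton equations for a correction $T\xi+Q\eta$ become
$$CB_1y-B^T\eta=c-D^{-1}(T^T\mathcal E),\qquad By-A_1\eta=-Q^T\mathcal E,$$
where $c$ is a constant vector. The left side is a small bounded perturbation of $(y,\eta)\mapsto(-\eta,\,y-A\eta)$, so it is invertible. The linear part of $c\mapsto\langle y\rangle$ is close to $-A$. We choose $c$ so that $\langle y\rangle=0$, and set $\xi=D^{-1}y$.

Let $e$ be the supremum of $|\mathcal E|$ on the strip. On a strip narrower by $\varrho$, the Diophantine and Cauchy estimates bound $\xi$, $\eta$, their first derivatives, $\partial\mathcal E$ and $\Gamma$ by a constant times $\varrho^{-b}e$, for a fixed $b$. By (9), the new error is $\lesssim\varrho^{-2b}e^2$.

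Start from $(\theta,I^\mu)$ on the strip of width $\sigma/2$, where $e=O(C)$, and take $\varrho_i=2^{-i}\sigma/8$ for $i\ge0$. The iteration converges uniformly, with total correction $O(C)$. Each step is holomorphic in the parameters. ∎

**Lemma 4.** *There is $\delta_0>0$ such that every solution of (8) satisfying, for all $t\in\mathbb R$,*
$$|\operatorname{Im}\varphi|\le\delta_0,\qquad|I-I^\mu|\le\delta_0,\qquad|\varphi(t)-\varphi(0)-\Omega t|\le\delta_0/|C|,$$
*has the form $K(\theta_0+\Omega t)$.*

*Proof.* Write $x=K(\vartheta)+Q(\vartheta)\eta$, and put
$$y=\dot\vartheta-\Omega,\qquad d=\sup_t(|y|+|\eta|).$$
By (8), $d\lesssim\delta_0+|C|$. Suppose $d>0$.

For each $t$, compare $x(t+s)$ with the exact solution $K(\vartheta(t)+\Omega s)$. Their difference is $O(d(1+|s|))$. Up to $O(d^2(1+s^2))$, it equals
$$T(\vartheta(t)+\Omega s)\int_0^sy(t+\tau)\,d\tau+Q(\vartheta(t)+\Omega s)\,\eta(t+s).$$
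Subtract the two equations at $s=0$, apply (9), and multiply by $Q^T$ and by $T^T$. Since $\partial I$ and $\partial Q$ are $O(C)$, the result is
$$y=A\eta+O\big((\delta_0+|C|)d\big),\qquad\dot\eta=B_2y+B_3\eta+O(|C|d^2).\tag{12}$$
Here an operator acts along the path as $\int B(ds,\vartheta(t))\,y(t+s)$, and
$$B_2=T^T\mathcal JT-CT^TS,\qquad B_3=T^T\mathcal J(DQ)-T^T(h_\mu''+CF')Q.$$
Both $B_2/C$ and $B_3/C$ have one moment, as do their $\theta$-derivatives on a smaller strip. Since $\mathcal E=0$ and $\Gamma=0$, the proof of Lemma 3 gives $B_2=CDB_1$ and $B_3=D(1-B^T)$. Hence $B_2^c=B_3^c=0$.

Integrate the second equation in (12) over $[t_0,t_1]$. Replacing $\vartheta(t)$ by $\vartheta(t+s)-\Omega s$ in the kernels costs $O(|C|d^2)$ per unit time. Shifting the integration variable by $s$ costs $O(|C|d)$ at the endpoints. What remains contains $B_2^c$ or $B_3^c$ and vanishes. Therefore
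$$|\eta(t_1)-\eta(t_0)|\lesssim|C|\big(d+d^2(t_1-t_0)\big).$$

By (12) we can choose $t_0$ with $|A\eta(t_0)|\gtrsim d$. For a small fixed $c$, the vector $y$ then stays within $\frac12|A\eta(t_0)|$ of $A\eta(t_0)$ for a time $c/(|C|d)$. During that time $\vartheta-\Omega t$ moves a distance $\gtrsim1/|C|$. This contradicts the hypothesis if $\delta_0$ is small. ∎

## V. Combination frequencies that do not cancel

Could the resonant harmonics all cancel, as they do in an integrable chain? We exclude this at leading order in $C$.

For DNLS put $\alpha_b=\Omega_b-\Omega_{b+1}$, $1\le b<N$. If $N=3$, we assume $|\alpha_2|<|\alpha_1|$, reflecting the lattice if necessary. Define
$$\Lambda_k=k\cdot\Omega+\mu\quad\text{(DNLS)},\qquad\Lambda_k=1-(1+\mu)(k\cdot\Omega)^2\quad\text{(DSG)}.$$
These numbers are nonzero when $\operatorname{Im}\mu\ne0$.

**Lemma 5.** *For almost every $\Omega$ there is a set $\mathcal K\subset\mathbb Z^N$ with $\{k\cdot\Omega:k\in\mathcal K\}$ dense in $\mathbb R$. For each $k\in\mathcal K$ there are an integer $j_k$ and a holomorphic function $c_k(\mu)\not\equiv0$ with the following property.*

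*Let $\operatorname{Im}\mu\ne0$. Suppose $H_\mu$ has analytic invariant tori of frequency $\Omega$, holomorphic at each site for $C$ near $0$, which reduce to the uncoupled torus at $C=0$. Then their Fourier coefficients satisfy*
$$\hat u_{N+j}(k)=c_k(\mu)\Lambda_k^{-j}C^{j+j_k}+O(C^{j+j_k+1}),\qquad j\ge1.\tag{13}$$

In both models the tail equations give $u_{N+j}-u^*_{N+j}=O(C^j)$, by induction on the order in $C$.

*Proof for DSG.* Take $k=(0,\dots,0,l,m)$ with $l$ odd and $m$ even. The numbers $k\cdot\Omega$ are dense.

The coefficient of $C^j$ in $u_{N+j}$ depends only on $\theta_N$. The nonlinearity at that site has order $3j\ge j+2$. So the mode $k$ first appears at order $j+1$ and is passed linearly from site to site. This gives (13) with $j_k=1$, where $c_k$ is the first-order coefficient at site $N$.

Write $q(I,\varphi)=\sum\hat q_r(I)e^{ir\varphi}$. By the Fourier series of the Jacobi function cn, $\hat q_r\ne0$ exactly when $r$ is odd. The relevant perturbation is $-Cq(I_{N-1},\varphi_{N-1})q(I_N,\varphi_N)$. Solving the first-order equations for $I_N$ and $\varphi_N$ gives
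$$c_k=\hat q_l(I_{N-1})\sum_r\left[\frac{h''\,r(m-r)\hat q_r\hat q_{m-r}}{(l\omega_{N-1}+r\omega_N)^2}+\frac{r\hat q_r\hat q'_{m-r}-(m-r)\hat q_{m-r}\hat q'_r}{l\omega_{N-1}+r\omega_N}\right].$$
Quantities inside the sum are evaluated at $I_N$, and primes denote $I$-derivatives.

For fixed $\omega_N$ the sum is meromorphic in $\omega_{N-1}\in\mathbb C$. The term $r=1$ gives it a double pole, so its zeros are countable. By Fubini's theorem, for almost every $\Omega$ we have $c_k(0)\ne0$ for all these $k$. ∎

*Proof for DNLS.* We isolate the leading terms and then evaluate them in two limits.

Translate $\theta$ by $O(C)$ so that $\langle\tilde\varphi\rangle=0$. This does not affect (13). Put
$$\zeta_b=e^{i(\theta_b-\theta_{b+1})},\qquad u_{N+j}=C^je^{i\theta_N}U_j,\qquad v_{N+j}=C^je^{-i\theta_N}\tilde U_j.$$
Then $U_0=\sqrt{I_N}e^{i\tilde\varphi_N}$ and
$$(\omega_N-iD)U_j=U_{j-1}+C^2U_{j+1}+C^{2j}U_j^2\tilde U_j,\tag{14}$$
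with analogous equations for $\tilde U_j$ and for the left tail. The tails enter the core equations at order $C^2$. Apart from $C$, the only explicit factors in these equations are $C\zeta_b^{\pm1}$. By induction on the order, $I$, $\tilde\varphi$ and $U_j$ contain only monomials $C^r\zeta^p$ with $r\ge|p|:=\sum|p_b|$.

Fix $p\in\mathbb Z^{N-1}$ and define $k$ by $e^{ik\cdot\theta}=e^{i\theta_N}\zeta^p$. Let $\varsigma_b=\operatorname{sign}p_b$, taking $\varsigma_b=1$ if $p_b=0$. To find the coefficient of $C^{|p|}\zeta^p$, we may work modulo the ideal generated by $C$ and the $C\zeta_b^{-\varsigma_b}$. This leaves power series in $X_b=C\zeta_b^{\varsigma_b}$. The core then decouples from the tails, and its interaction becomes
$$\sum_bX_b\sqrt{I_bI_{b+1}}\;e^{i\varsigma_b(\tilde\varphi_b-\tilde\varphi_{b+1})}.$$
Equation (14) gives (13) with $j_k=|p|$, where $c_k$ is the coefficient of $\prod X_b^{|p_b|}$ in $U_0$. It is a Laurent polynomial in the $\sqrt{\omega_n}$, with coefficients rational in $\alpha$. It is therefore holomorphic for $\operatorname{Re}\mu>-\min\Omega_n$.

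*The limit $\mu\to+\infty$.* Substitute $X_b=\alpha_b^2Z_b/\mu$ and $\psi=i\tilde\varphi$. Coefficientwise, $\sqrt{I_bI_{b+1}}/\mu$ tends to $1$ and its $I$-derivatives tend to $0$. The core equations tend to
$$(-iD)^2\psi_n=\varsigma_{n-1}Y_{n-1}-\varsigma_nY_n,\qquad Y_b=\alpha_b^2Z_be^{\varsigma_b(\psi_b-\psi_{b+1})},\tag{15}$$
with $Y_0=Y_N=0$ and $-iDZ_b=\varsigma_b\alpha_bZ_b$. Let $d_p(\alpha)$ be the coefficient of $\prod Z_b^{|p_b|}$ in $e^{\psi_N}$. It is a rational function of $\alpha$, and $d_p(\alpha)\ne0$ implies $c_k\not\equiv0$.

*The limit $\alpha_1\to0$.* The terms of $\psi$ containing only $Z_1$ are
$$\psi_2=-\psi_1=\varsigma_1\log(1+Z_1),$$
as substitution in (15) shows. Let $\alpha_1\to0$, with the other $\alpha_b$ fixed and rationally independent. The divisors of all other monomials have nonzero limits, and $Y_1$ drops out of their equations. We are left with (15) on the sites $2,\dots,N$, with $Z_2$ replaced by $Z_2(1+Z_1)^{\varsigma_1\varsigma_2}$.

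Repeating this, and solving the last bond exactly, shows that an iterated limit of $d_p$ equals
$$\prod_{b=1}^{N-1}\binom{\varsigma_bp_{b+1}}{|p_b|},\qquad p_N:=1.\tag{16}$$
Let $\mathcal K$ correspond to the $p$ for which (16) is nonzero. For almost every $\alpha$, all the corresponding $d_p(\alpha)$ are nonzero.

It remains to check that the numbers $k\cdot\Omega=\Omega_N+p\cdot\alpha$ are dense. This follows from Kronecker's theorem, with the following choices.

- If $N=3$, take $p_2=-m$ with $m$ large, and $p\cdot\alpha$ in a prescribed bounded interval. Since $|\alpha_2|<|\alpha_1|$, we have $|p_1|<m$, so (16) is nonzero.
- If $N\ge4$, put $\varsigma=\operatorname{sign}(\alpha_{N-1}/\alpha_{N-3})$. Take $(p_{N-3},p_{N-2},p_{N-1})=(\varsigma m',-\varsigma,-m)$ with $m,m'\ge1$, and all other entries zero. Then (16) equals $\pm m$. ∎

## VI. Continuation to complex frequencies

We now prove the theorem. Fix $\Omega$ as in Section III and Lemma 5. In case (a), the defect $r[K]$ of the torus from Lemma 3 is holomorphic on $\mathcal U$.

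**Step 1. A solution coherent for all time forces the defect to vanish.** Let $(\mu,C)\in\mathcal U$ be real, and let a solution satisfy (3) on $\mathbb R$ with $\omega=\omega(\mu)$. For DSG, the equation bounds $\ddot u_n$ in the tails, and interpolation then bounds $\dot u_n$. In the variables of (4), both models give
$$|w_j(t)|\lesssim(1+\delta C^{-1/2})e^{-\kappa j}.$$

By Lemma 1, $w$ solves (7). For small $\delta$ it lies in the contraction ball, so $w=w[x]$. Equation (4) now gives $r[x]=0$, and $x$ solves (8). By Lemma 4, $x(t)=K(\theta_0+\Omega t)$. Density of the orbit and analyticity give $r[K]=0$ at $(\mu,C)$.

**Step 2. The defect does not vanish identically on $\mathcal U$.** Suppose that it does. Choose $k\in\mathcal K$ with $|E_0(k\cdot\Omega)|\le1$, so that $\chi(k\cdot\Omega)=1$. Consider the open set
$$\mathcal W=\{(\mu,C):\ \gamma_{\min}>\gamma_*,\ \ \gamma(E(k\cdot\Omega))<2\gamma_{\min}\}.$$
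On $\mathcal W$, case (b) gives an exact invariant torus of (4). Using the source in its right tail, define the radiation amplitude
$$b_k(\mu,C)=\sum_{l\ge1}P_l(E(k\cdot\Omega))\,\widehat{\mathcal N^\circ_l}(k).$$
Taking $a=0.7\gamma_{\min}$ in (5) gives
$$\big|\widehat{\mathcal N_l^\circ}(k)\big|\lesssim e^{-2.1\gamma_{\min}(l-2)_+}.\tag{17}$$
The series therefore converges locally uniformly, and $b_k$ is holomorphic on $\mathcal W$.

For $\varepsilon/4\le y\le y_1:=\mu_*/(4C_0)$, follow the path
$$\begin{aligned}(\mu,C)&=(\mu_0+iC_0y,\ C_0)&&\text{(DNLS)},\\(1+\mu,C)&=(1+\mu_0,\ C_0)/(1+iC_0y)&&\text{(DSG)}.\end{aligned}$$
In both cases $|\mu|<\mu_*$ and $E=E_0+iy$, so $\gamma_{\min}=\gamma(iy)$. The ellipse $\gamma=2\gamma(iy)$ has semiaxes at least $2$ and $2y$. It therefore contains $E(k\cdot\Omega)$ in its interior, and the path lies in $\mathcal W$.

The path starts in $\mathcal U$. Near its starting point, the vanishing of the defect and (6) show that $g\mathcal N^\circ=R\mathcal N^\circ$ for the torus of case (a). That torus thus also solves (7) and (8) in case (b), with $a=\gamma_*/2$. By Lemma 4, the two tori differ only by a translation of $\theta$. Hence $b_k=0$ near the starting point, and so on the whole component of $\mathcal W$ containing the path.

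Let $(\mu_1,C_1)$ be the endpoint of the path; note that $\operatorname{Im}\mu_1\ne0$. At fixed $\mu$, the quantity $E$ for DNLS, or $E-2$ for DSG, is proportional to $1/C$. For $\mu$ near $\mu_1$ and $0<|C|\le|C_1|$, it follows that
$$\min_\lambda|E|\ge\tfrac12y_1|C_1/C|,\qquad|E(k\cdot\Omega)|\le2y_1|C_1/C|.$$
Now $y_1$ is large, and $\gamma(E)=\log|E|+o(1)$ for large $|E|$. So all these points lie in the same component of $\mathcal W$, and $e^{-\gamma_{\min}}=O(C)$ there.

Fix such a $\mu$ with $c_k(\mu)\ne0$. In the original variables, the tori are holomorphic in the punctured $C$-disc and tend to the uncoupled torus as $C\to0$. The singularity at $C=0$ is removable. By Lemma 5, $\hat u_{N+j}(k)$ vanishes at $C=0$ to order exactly $j+j_k$.

On the other hand, $b_k=0$, so (6) lets us replace $R$ by $V$ in this mode. For $j\ge2$, the bound (17) gives
$$|\hat u_{N+j}(k)|=|C|\,\Big|\sum_{l>j}P_{l-j}\widehat{\mathcal N_l^\circ}(k)\Big|\lesssim|C|e^{-2.1\gamma_{\min}(j-1)}=O(|C|^{2j-1}).$$
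This is a contradiction for $j>j_k+1$.

**Step 3. Counting the exceptional parameters.** The smallness conditions on $\delta$ and $C_0$ above are uniform in the base point. Fix $\delta$ and $C_*$ accordingly. Cover $[-\mu_*/4,\mu_*/4]\times(0,C_*]$ by a locally finite family of polydiscs $\mathcal U$ with their radii halved.

On each $\mathcal U$, Step 2 provides a Fourier coefficient $Z(\mu,C)$ of the defect that is not identically zero. Only countably many $\mu$ have $Z(\mu,\cdot)\equiv0$ for some member of the cover. For every other $\mu$, Step 1 shows that the couplings admitting a solution coherent on $\mathbb R$ have no accumulation point in $(0,C_*]$.

Call $\omega$ *good* if it has this last property for some rational $\delta$ and $C_*$. For fixed $\delta$, the pairs $(\omega,C)$ admitting a solution coherent on $\mathbb R$ form a relatively closed set, by the Arzelà–Ascoli theorem applied at each site. The good frequencies therefore form a Borel set.

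We have shown that, for almost every $\Omega$, all but countably many points near $\Omega$ on the line $\omega(\mu)$ are good. These lines are parallel to $(1,\dots,1)$ for DNLS and are rays for DSG. By Fubini's theorem, almost every $\omega$ is good. Intersecting over $\kappa=1,\frac12,\frac13,\dots$ covers all $\kappa>0$.

**Step 4. Finite lifetime.** Fix a good $\omega$ and a nonexceptional $C$. Suppose there were solutions coherent with constant $\delta/2$ on arbitrarily long intervals. Move the origin of time to the midpoints of these intervals, and reduce the initial phases modulo $2\pi$. The Arzelà–Ascoli theorem gives a limiting solution coherent on $\mathbb R$ with constant $\delta$, contrary to Step 3. This proves the theorem, with $\delta/2$ in place of $\delta$. ∎

## VII. Conclusions

We have proved a form of the picture proposed in [1], for finite-amplitude states near the uncoupled limit. Two frequencies can persist in DNLS, and one in DSG. With any larger number, on a uniform or a kink background, exponentially localized coherent motion has a finite lifetime. This holds for almost every frequency vector and all small couplings outside a possible sequence tending to zero. The nonvanishing of the radiation is derived from the equations, through (16) for DNLS and the Fourier series of the pendulum for DSG.

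Several questions remain open. We do not know whether the exceptional couplings actually occur, and the proof gives no estimate of the lifetime. Tails that decay more slowly than exponentially are not covered, nor are small oscillations about twisted modes, whose sites share one mean frequency. Separated pulses and the discrete $\phi^4$ chain would require a finer version of Lemma 1, because of the cavities between the pulses in the first case and the quadratic nonlinearity in the second.
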